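\documentclass[oneside]{amsart}

\usepackage[letterpaper,body={14.6cm,22.5cm}]{geometry}
\usepackage{amssymb}
\usepackage{amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}

\newcommand{\C}{\operatorname{C}}
\newcommand{\Z}{\operatorname{Z}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\half}{\tfrac12}

\begin{document}
\baselineskip 15pt

\title{The order of the center in Camina pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finite group such that $(G,\Z(G))$ is a Camina pair, where $\Z(G)$ is the center of $G$, and let $\gamma_i(G)$ be the $i$th term of its lower central series. We obtain the following results: (i) $|\Z(G)| \le |G:\Z(G)|^{1/2}$. This bound is best possible. It settles a conjecture of Lewis, who obtained the exponent $3/4$. (ii) If the nilpotency class of $G$ is at least $4$, then $|\Z(G)| < |\gamma_2(G):\Z(G)|$. (iii) There is a Camina group $G$ of class $3$ and order $3^{17}$ with $|\gamma_3(G)| > |\gamma_2(G):\gamma_3(G)|$. This disproves an inequality stated by Macdonald in 1986, which had been open since Dark and Scoppola found a flaw in its proof. As applications, we get bounds for Camina pairs with kernel of prime power order and for groups of non-degenerate cohomology classes. Our tools are the graded Lie ring, Pfaffians and Hermitian forms. No machine computation is needed.
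\end{abstract}
\maketitle

\section{Introduction}

The subject of this paper is the size of the center of a finite group whose non-central conjugacy classes are unions of cosets of the center. Let $G$ be a finite group and $1 < N < G$ a normal subgroup. The pair $(G,N)$ is called a \emph{Camina pair} if $xN \subseteq x^G$ for all $x \in G - N$, where $x^G$ is the conjugacy class of $x$. The notion goes back to Camina \cite{aC78}. For every Camina pair we have
\[ \Z(G) \le N \le \gamma_2(G). \]
When $N = \gamma_2(G)$, the group $G$ is called a \emph{Camina group}. For the other extreme, we say that $G$ satisfies \emph{Hypothesis Z} if $(G,\Z(G))$ is a Camina pair. For a non-abelian group with non-trivial center, this means that every non-principal irreducible character of $\Z(G)$ is fully ramified in $G$. Such a group is a $p$-group for some prime $p$. Extraspecial $p$-groups are the simplest examples.

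The groups of nilpotency class $2$ satisfying Hypothesis Z are the Camina groups of class $2$. For these, Macdonald \cite[Theorem 3.2]{iM81} (see also Beisiegel \cite{bB77}) proved that
\begin{equation}\label{main}
|\Z(G)|^2 \le |G:\Z(G)|.
\end{equation}
Lewis \cite{mL12} took up the case of arbitrary class and conjectured that \eqref{main} still holds. He showed that $|\Z(G)| \le |G:\gamma_2(G)|$, that $|\Z(G)| < |\gamma_2(G):\Z(G)|^3$ if the class is at least $3$, and hence that
\[ |\Z(G)| < |G:\Z(G)|^{3/4}. \]
As far as we know, this general bound has not been improved. He also proved \eqref{main} when $G/\Z(G)$ does not have exponent $p$, when $p=2$, and when $|G:\Z(G)| \le p^8$. But he came to doubt the conjecture, and outlined a possible family of counterexamples of order $p^{5k+1}$ with center of order $p^{2k}$. So we have the following problem.

\vspace{.1in}
\noindent{\bf Problem 1.} Does \eqref{main} hold for every group satisfying Hypothesis Z?
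\vspace{.1in}

Our main theorem says that it does. In particular, the family just mentioned does not exist for any $k>1$.

\begin{thma}
Let $G$ be a finite group such that $(G,\Z(G))$ is a Camina pair. Then
\[ |\Z(G)|^2 \le |G:\Z(G)|. \]
If equality holds, then $G$ has class $2$ or $3$ and $G/\Z(G)$ has prime exponent. For every odd prime $p$, equality holds for infinitely many $p$-groups of each of these two classes.
\end{thma}

For class at least $4$, Theorem A comes from the next result, which removes the cube from the second inequality of Lewis.

\begin{thmb}
Let $G$ satisfy Hypothesis Z and have nilpotency class $c \ge 4$. Then the following statements hold:

{\rm (i)} $|\Z(G)| \le |\gamma_2(G):\gamma_3(G)|\,|\gamma_{c-1}(G):\gamma_c(G)|$.

{\rm (ii)} $|\Z(G)| < |\gamma_2(G):\Z(G)|$.

{\rm (iii)} $|\Z(G)|^2 < |G:\Z(G)|$.
\end{thmb}

Statement (ii) leads to an older problem. Let $G$ be a Camina $p$-group of class $3$, which is the largest class possible \cite{DS96}. Then $\Z(G) = \gamma_3(G)$. Macdonald \cite[Lemma 2.1]{iM86} stated, with a sketch of proof, that
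\begin{equation}\label{mac}
|\gamma_3(G)| \le |\gamma_2(G):\gamma_3(G)|.
\end{equation}
Dark and Scoppola noticed that the argument is flawed, and proved instead \cite[Lemma 5]{DS96} that
\begin{equation}\label{ds}
|\gamma_3(G)| < |\gamma_2(G):\gamma_3(G)|^{3/2}.
\end{equation}
We take this history from Lewis \cite{mL18}, who also reports a later unsuccessful proof. He establishes \eqref{mac} when $\C_G(\gamma_2(G)) > \gamma_2(G)$, and when $G/\gamma_3(G)$ is not a Heisenberg group over a finite field.

\vspace{.1in}
\noindent{\bf Problem 2.} Does \eqref{mac} hold for every Camina $p$-group of class $3$?
\vspace{.1in}

Here the answer is negative.

\begin{thmc}
There exists a Camina $3$-group $G$ of nilpotency class $3$ such that
\[ |G:\gamma_2(G)| = 3^8, \qquad |\gamma_2(G):\gamma_3(G)| = 3^4, \qquad |\gamma_3(G)| = 3^5. \]
No Camina $p$-group of class $3$ and smaller order violates \eqref{mac}.
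\end{thmc}

In this group $|\gamma_3(G)|$ is the largest power of $3$ allowed by \eqref{ds}. We do not decide whether \eqref{mac} also fails for primes $p \ge 5$.

Our method comes from Yadav's work on class-preserving automorphisms \cite[Section 9]{mY15}, in a part of that paper which he credits to a suggestion of Dade. There a Camina condition is read as the surjectivity of bracket maps in the graded Lie ring. It is then exploited by two tools, the Jacobi identity and Macdonald's application of the Chevalley--Warning theorem to a Pfaffian. We apply the first tool at the bottom of the lower central series, and this disposes of class at least $4$. In class $3$ the graded Lie ring forgets the commutators of generators that fall into the center, and these are needed. We recover them by correcting the commutator map so that it becomes bilinear on all of $G/\Z(G)$. Then the second tool applies.

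The correction is a truncated inverse Baker--Campbell--Hausdorff formula, as in the Lazard correspondence up to isoclinism of Naik \cite{vN13}. The resulting Pfaffian is a finite analogue of the one used by Moore and Wolf \cite{MW73} for nilpotent Lie groups. Like the earlier Camina groups of class $3$ in \cite{iM81, iM86, MS91, DS96}, the group of Theorem C is a central extension of a Heisenberg group. What is new in it is the family of Hermitian forms given in Lemma \ref{herm}.

The paper is arranged as follows. Sections 2 and 3 contain notation and known facts. Theorem B is proved in Section 4, and groups of class at most $3$ are treated in Section 5. The examples are constructed in Section 6. The proofs of Theorems A and C are completed in Section 7, and two applications of Theorem A are given in Section 8.

\section{Notation}

All groups are finite. For elements $x,y,z$ of a group $G$ we put $x^y = y^{-1}xy$, $[x,y] = x^{-1}x^y$ and $[x,y,z] = [[x,y],z]$. Thus
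\begin{equation}\label{comm}
[xy,z] = [x,z][x,z,y][y,z] \quad\text{and}\quad [x,yz] = [x,z][x,y]^z.
\end{equation}
The symbol $[x,G]$ stands for the set $\{[x,g] \mid g \in G\}$. So $(G,N)$ is a Camina pair precisely when $N \subseteq [x,G]$ for all $x \in G-N$. The lower central series is given by $\gamma_1(G) = G$ and $\gamma_{i+1}(G) = [\gamma_i(G),G]$, and $\Z_2(G)$ is the second center. We write $\C_G(x)$ for the centralizer of $x$, and
\[ D(x) = \{ g \in G \mid [x,g] \in \Z(G) \} \]
for the preimage in $G$ of the centralizer of $x\Z(G)$ in $G/\Z(G)$. The set of irreducible complex characters of $G$ is $\Irr(G)$.

The field with $q$ elements is $\F_q$, and $\Tr$ is the trace from a finite field to its prime field. A bilinear map $B$ is \emph{alternating} if $B(v,v)=0$ for all $v$. For vectors $u = (u_1,u_2)$ and $v = (v_1,v_2)$ over a field, $\det(u,v) = u_1v_2-u_2v_1$.

\section{Preliminary results}

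The results of this section are known. We include most of the proofs, since they are short.

\begin{lemma}[\cite{mL12}, Lemma 2.1]\label{pgroup}
A group satisfying Hypothesis Z is a $p$-group for some prime $p$.
\end{lemma}

The next lemma collects facts from \cite{iM81} and \cite{mL12}.

\begin{lemma}\label{basic}
Let $G$ be a $p$-group of class $c$ satisfying Hypothesis Z. Then the following statements hold:

{\rm (i)} For $x \in G-\Z(G)$, the map $g \mapsto [x,g]$ is a homomorphism of $D(x)$ onto $\Z(G)$ with kernel $\C_G(x)$.

{\rm (ii)} $\Z(G)$ is elementary abelian.

{\rm (iii)} $\Z(G) = \gamma_c(G)$.
\end{lemma}
\begin{proof}
The map in (i) is a homomorphism by \eqref{comm}, and it is onto by Hypothesis Z. For (ii), choose $x \in \Z_2(G)-\Z(G)$ with $x^p \in \Z(G)$. Every element of $\Z(G)$ has the form $[x,g]$, and $[x,g]^p = [x^p,g] = 1$. For (iii), choose a non-central element $x$ of $\gamma_{c-1}(G)$. Then $\Z(G) \subseteq [x,G] \subseteq \gamma_c(G) \le \Z(G)$.
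\end{proof}

The following reduction to exponent $p$ is due to Lewis \cite[Section 3]{mL12}.

\begin{lemma}\label{exponent}
Let $G$ be a $p$-group satisfying Hypothesis Z. If the exponent of $G/\Z(G)$ is larger than $p$, then $|\Z(G)|^2 < |G:\Z(G)|$.
\end{lemma}
\begin{proof}
Choose $x$ with $x^p \notin \Z(G)$. For $g \in D(x)$ we have $[x^p,g] = [x,g]^p = 1$. Hence
\[ \Z(G) < \C_G(x) \le D(x) \le \C_G(x^p) \le D(x^p). \]
By Lemma \ref{basic}(i), both $|D(x):\C_G(x)|$ and $|D(x^p):\C_G(x^p)|$ are equal to $|\Z(G)|$.
\end{proof}

Finally, we state Macdonald's argument (\cite{iM81}, \cite[Lemma 9.1]{mY15}) as a fact of linear algebra.

\begin{lemma}\label{pfaffian}
Let $V$ and $X$ be non-zero finite-dimensional vector spaces over $\F_p$. Let $\lambda \mapsto B_\lambda$ be a linear map from $X$ to the space of alternating forms on $V$. If $B_\lambda$ is non-degenerate for all $\lambda \ne 0$, then $2\dim X \le \dim V$.
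\end{lemma}
\begin{proof}
Since $V$ carries a non-degenerate alternating form, $\dim V = 2n$ for some $n \ge 1$. Fix bases of $V$ and $X$. The Pfaffian of the matrix of $B_\lambda$ is a homogeneous polynomial of degree $n$ in the coordinates of $\lambda$. Its square is the determinant of that matrix, so its only zero in $X$ is $\lambda = 0$. By the Chevalley--Warning theorem \cite{cC35}, a homogeneous polynomial of degree $n \ge 1$ over a finite field in more than $n$ variables has a non-trivial zero. Hence $\dim X \le n$.
\end{proof}

\section{Groups of class at least $4$ and proof of Theorem B}

Let $G$ be a $p$-group of class $c$, and let
\[ L = L_1 \oplus L_2 \oplus \cdots \oplus L_c \]
be its graded Lie ring (see \cite{eK98}). Here $L_i$ is the group $\gamma_i(G)/\gamma_{i+1}(G)$ in additive notation. The bracket of $x\gamma_{i+1}(G) \in L_i$ and $y\gamma_{j+1}(G) \in L_j$ is $[x,y]\gamma_{i+j+1}(G) \in L_{i+j}$. Each of $L_1,\ldots,L_c$ is non-zero, and $L_{i+1}$ is additively generated by the brackets $[a,b]$ with $a \in L_i$ and $b \in L_1$.

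\begin{lemma}\label{onto}
Let $G$ satisfy Hypothesis Z and have class $c \ge 3$. Then $|L_c| = |\Z(G)|$, and the following statements hold:

{\rm (i)} For each non-zero $w \in L_{c-1}$, the map $y \mapsto [w,y]$ sends $L_1$ onto $L_c$. In particular, $|L_c| \le |L_1|$.

{\rm (ii)} There are non-zero elements $a \in L_{c-2}$ and $b \in L_1$ such that
\[ L_c = [L_{c-1},b] + [a,L_2]. \]
\end{lemma}
\begin{proof}
By Lemma \ref{basic}(iii), $L_c = \gamma_c(G) = \Z(G)$. So a non-zero $w \in L_{c-1}$ is represented by a non-central element $x$ of $\gamma_{c-1}(G)$. Hypothesis Z gives $\Z(G) \subseteq [x,G]$, which proves (i).

Since $L_{c-1} \ne 0$, we can choose $a \in L_{c-2}$ and $b \in L_1$ with $[a,b] \ne 0$. By (i), every element of $L_c$ is equal to $[[a,b],y]$ for some $y \in L_1$. The Jacobi identity gives
\[ [[a,b],y] = [[a,y],b] + [a,[b,y]]. \]
As $[a,y] \in L_{c-1}$ and $[b,y] \in L_2$, this proves (ii).
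\end{proof}

\begin{proof}[Proof of Theorem B]
Let $a$ and $b$ be as in Lemma \ref{onto}(ii). The groups $[L_{c-1},b]$ and $[a,L_2]$ are homomorphic images of $L_{c-1}$ and $L_2$ respectively. Thus
\begin{equation}\label{two}
|\Z(G)| \le |L_{c-1}|\,|[a,L_2]| \le |L_{c-1}|\,|L_2|,
\end{equation}
which is (i).

We have $|\gamma_2(G):\Z(G)| = |L_2||L_3|\cdots|L_{c-1}|$. If $c \ge 5$, then $2 < 3 < c-1$, and (ii) follows from \eqref{two} because $L_3 \ne 0$. If $c = 4$, then $a$ is a non-zero element of $L_2$ with $[a,a]=0$. So the second inequality in \eqref{two} is strict, and (ii) holds in this case too.

Multiplying (ii) by the inequality $|\Z(G)| \le |G:\gamma_2(G)|$ of Lemma \ref{onto}(i), we get (iii).
\end{proof}

\section{Groups of class at most $3$: Macdonald's argument}

Let $Q$ be a group of odd prime exponent $p$ and class at most $2$. By a classical observation of Baer \cite{rB38}, the operation
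\begin{equation}\label{baer}
x \oplus y = xy[y,x]^{(p+1)/2}
\end{equation}
makes the set $Q$ an abelian group in which $kx = x^k$. So $(Q,\oplus)$ is a vector space over $\F_p$. If $Q$ has exponent $2$, then it is already such a space, and we let $\oplus$ be its group operation.

The following lemma is the key step. It holds for $p=3$ as well, although the Lazard correspondence is not available for $3$-groups of class $3$.

\begin{lemma}\label{omega}
Let $G$ be a $p$-group of class at most $3$ such that both $\Z(G)$ and $Q = G/\Z(G)$ have exponent $p$. Then $\gamma_2(G)$ is elementary abelian, and there is an alternating $\F_p$-bilinear map
\[ \omega : (Q,\oplus) \times (Q,\oplus) \to \gamma_2(G) \]
such that $\omega(x\Z(G),y\Z(G)) = [x,y]$ whenever $[x,y] \in \Z(G)$.
\end{lemma}
\begin{proof}
If $p=2$, then $Q$ is abelian, $\gamma_2(G) \le \Z(G)$, and the commutator map itself has the required properties. So let $p$ be odd.

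Since $\gamma_4(G) = 1$, the group $\gamma_2(G)$ is abelian, and we write it additively. The triple commutator $[x,y,z]$ lies in $\Z(G)$ and is a homomorphism in each of its arguments. In particular, it vanishes if one of them lies in $\gamma_2(G)$. It also satisfies
\begin{equation}\label{jacobi}
[x,y,z] = -[y,x,z], \qquad [x,y,z]+[y,z,x]+[z,x,y] = 0.
\end{equation}
All this is read off from the graded Lie ring, in which $L_3 = \gamma_3(G)$. As division by $2$ is possible in $\Z(G)$, we may define
\[ \omega(x,y) = [x,y] - \half\bigl([x,y,x]+[x,y,y]\bigr) \qquad (x,y \in G). \]
This depends only on the cosets $x\Z(G)$ and $y\Z(G)$. Clearly $\omega(x,x)=0$, $\omega(y,x) = -\omega(x,y)$, and $\omega(x,y) = [x,y]$ if $[x,y]$ is central.

For $x,x',y \in G$, equations \eqref{comm} and \eqref{jacobi} give
\begin{equation}\label{defect}
\begin{split}
\omega(xx',y)-\omega(x,y)-\omega(x',y) &= [x,y,x'] - \half\bigl([x,y,x']+[x',y,x]\bigr)\\
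&= \half\bigl([x,y,x']+[y,x',x]\bigr)\\
&= \half[x,x',y].
\end{split}
\end{equation}
Taking $x'$ to be a power of $x$, we get $\omega(x^k,y) = k\,\omega(x,y)$ for all $k \ge 1$. Since $x^p$ is central, $p\,\omega(x,y) = 0$. But $[x,y]-\omega(x,y)$ lies in $\Z(G)$, so $p[x,y]=0$. Hence $\gamma_2(G)$ is elementary abelian.

Now let $w = [x',x]^{(p+1)/2} \in \gamma_2(G)$. Then $\omega(w,y) = [w,y] = -\half[x,x',y]$ and $[xx',w,y]=0$. Applying \eqref{defect} twice, we obtain
\[ \omega(xx'w,y) = \omega(xx',y)+\omega(w,y) = \omega(x,y)+\omega(x',y). \]
By \eqref{baer}, this says that $\omega$ is additive in the first argument with respect to $\oplus$. By skew-symmetry it is additive in the second as well.
\end{proof}

\begin{prop}\label{class3}
Let $G$ be a $p$-group of class at most $3$ satisfying Hypothesis Z, and suppose that $G/\Z(G)$ has exponent $p$. Then $|\Z(G)|^2 \le |G:\Z(G)|$.
\end{prop}
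\begin{proof}
By Lemma \ref{basic}, $\Z(G)$ has exponent $p$ and is contained in $\gamma_2(G)$. So Lemma \ref{omega} applies, and we can choose a linear projection $\pi$ of $\gamma_2(G)$ onto its subspace $\Z(G)$. Put $V = (G/\Z(G),\oplus)$ and $X = \Hom(\Z(G),\F_p)$. For $\lambda \in X$ define an alternating form on $V$ by
\[ B_\lambda = \lambda \circ \pi \circ \omega. \]
The map $\lambda \mapsto B_\lambda$ is linear.

Let $\lambda \ne 0$, and fix $z \in \Z(G)$ with $\lambda(z) \ne 0$. Given $x \in G-\Z(G)$, Hypothesis Z provides $y \in G$ with $[x,y]=z$. Then
\[ B_\lambda(x\Z(G),y\Z(G)) = \lambda(\pi(z)) = \lambda(z) \ne 0. \]
Thus $B_\lambda$ is non-degenerate. Lemma \ref{pfaffian} now gives $|X|^2 \le |V|$, which is the assertion.
\end{proof}

\section{Central extensions of Heisenberg groups}

Let $Q$ be a non-trivial group, $A$ a non-trivial additive abelian group, and $\phi : Q \times Q \to A$ a normalized $2$-cocycle for the trivial action. We denote by $G_\phi$ the set $Q \times A$ with the product
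\[ (g,\alpha)(g',\alpha') = (gg',\alpha+\alpha'+\phi(g,g')), \]
and we regard $A$ as a central subgroup of $G_\phi$. If $g$ and $g'$ commute in $Q$, then the commutator of any of their preimages in $G_\phi$ is
\[ \phi^\sharp(g,g') := \phi(g,g')-\phi(g',g). \]
By \eqref{comm}, the set $A_g = \{\phi^\sharp(g,g') \mid g' \in \C_Q(g)\}$ is a subgroup of $A$.

\begin{lemma}\label{ext}
If $A_g = A$ for all $g \ne 1$ in $Q$, then $\Z(G_\phi) = A$ and $G_\phi$ satisfies Hypothesis Z.
\end{lemma}
\begin{proof}
The assumption says that $A \subseteq [x,G_\phi]$ for all $x \in G_\phi - A$. In particular, no such $x$ is central.
\end{proof}

For the rest of this section, $F = \F_q$ has odd characteristic $p$. Let $H$ be the Heisenberg group over $F$, that is, the set $F^3$ with the product
\[ (x,y,z)(x',y',z') = (x+x',\ y+y',\ z+z'+yx'). \]
For $g = (x,y,z)$ we put
\[ u = (x,y) \in F^2 \quad\text{and}\quad \zeta = z-\half xy, \]
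and we use $u'$, $\zeta'$ in the same way for $g' = (x',y',z')$. We have $[g,g'] = (0,0,-\det(u,u'))$. So $H$ is a Camina group of class $2$, and $\gamma_2(H) = \Z(H)$ consists of the $q$ elements with $u=0$.

The next cocycle is adapted from the multiplication formulas of the free nilpotent group of rank $2$ and class $3$.

\begin{lemma}\label{cocycle}
The map $f : H \times H \to F^2$ given by
\[ f(g,g') = \bigl(zx'+\half yx'^2,\ \ zy'+\half x'y^2+x'yy'\bigr) \]
is a normalized $2$-cocycle. If $g$ and $g'$ commute, then $f^\sharp(g,g') = \zeta u'-\zeta' u$.
\end{lemma}
\begin{proof}
Clearly $f(1,g) = f(g,1) = 0$. Both $f(g,g')+f(gg',g'')$ and $f(g',g'')+f(g,g'g'')$ have first coordinate
\[ zx'+zx''+z'x''+\half y(x'+x'')^2+\half y'x''^2 \]
and second coordinate
\[ zy'+zy''+z'y''+\half(x'+x'')y^2+\half x''y'^2+(x'+x'')y(y'+y'')+x''y'y''. \]
So $f$ is a cocycle.

If $g$ and $g'$ commute, then $yx' = xy'$. Hence $yx'^2-y'x^2 = xx'(y'-y)$ and $x'y^2-xy'^2 = yy'(x-x')$. It follows that
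\[ f^\sharp(g,g') = \bigl(zx'-z'x+\half xx'(y'-y),\ \ zy'-z'y+\half yy'(x'-x)\bigr) = \zeta u'-\zeta' u. \qedhere \]
\end{proof}

We first use $f$ to attain the bound \eqref{main} in class $3$.

\begin{prop}\label{sharp}
There is a group $G$ of class $3$ satisfying Hypothesis Z with $|\Z(G)| = q^2$ and $|G:\Z(G)| = q^4$.
\end{prop}
\begin{proof}
Let $J$ be an $F$-linear transformation of $F^2$ with no eigenvalue in $F$. Put $Q = H \times F$ and $A = F^2$, and define
\[ \phi\bigl((g,t),(g',t')\bigr) = f(g,g') + tJu'. \]
The second summand is a homomorphism in each argument, so $\phi$ is a normalized cocycle. On commuting pairs,
\[ \phi^\sharp\bigl((g,t),(g',t')\bigr) = (\zeta+tJ)u' - (\zeta'+t'J)u. \]
Let $(g,t) \ne 1$. If $u = 0$, then $(g,t)$ is central in $Q$ and $\zeta+tJ$ is invertible. So these values fill $F^2$ as $u'$ varies. If $u \ne 0$, then $u$ and $Ju$ form a basis of $F^2$. So the values fill $F^2$ as $(g',t')$ runs through the central elements, which are those with $u'=0$. By Lemma \ref{ext}, $G = G_\phi$ satisfies Hypothesis Z and $G/\Z(G) \cong Q$. Since $Q$ has class $2$, $G$ has class $3$.
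\end{proof}

Next we reduce the construction of Camina groups to linear algebra. As in Lemma \ref{pfaffian}, we need a linear family of non-degenerate alternating forms. But now the space on which the form has to be non-degenerate moves with the parameter.

\begin{prop}\label{criterion}
Let $X$ be a non-zero $\F_p$-subspace of $F^2$. Let $\lambda \mapsto B_\lambda$ be an $\F_p$-linear map from $X$ to the space of alternating $\F_p$-bilinear forms $F^2 \times F^2 \to \F_p$. Suppose that, for every non-zero $\lambda \in X$, the restriction of $B_\lambda$ to $F\lambda$ is non-degenerate. Then there is a Camina group $G$ of class $3$ with
\[ |G:\gamma_2(G)| = q^2, \qquad |\gamma_2(G):\gamma_3(G)| = q, \qquad |\gamma_3(G)| = |X|. \]
\end{prop}
\begin{proof}
Put $A = \Hom(X,\F_p)$, and define $\phi : H \times H \to A$ by
\[ \phi(g,g')(\lambda) = \Tr\bigl(\det(f(g,g'),\lambda)\bigr) + \half B_\lambda(u,u'). \]
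This is a normalized cocycle, by Lemma \ref{cocycle} and the bilinearity of $B_\lambda$. For commuting $g$ and $g'$ we have
\begin{equation}\label{pairing}
\phi^\sharp(g,g')(\lambda) = \Tr\bigl(\zeta\det(u',\lambda)-\zeta'\det(u,\lambda)\bigr) + B_\lambda(u,u').
\end{equation}

Let $g \ne 1$ and $\lambda \ne 0$. We claim that \eqref{pairing} is non-zero for some $g' \in \C_H(g)$. There are three cases.

If $u=0$, then $\zeta \ne 0$ and $\C_H(g)=H$. Here \eqref{pairing} equals $\Tr(\zeta\det(u',\lambda))$, and $\det(u',\lambda)$ takes all values in $F$.

If $u \notin F\lambda$, take $g' = (0,0,z')$. Here \eqref{pairing} equals $-\Tr(z'\det(u,\lambda))$, which is non-zero for a suitable $z'$.

If $0 \ne u \in F\lambda$, the assumption gives $u' \in F\lambda$ with $B_\lambda(u,u') \ne 0$. Any $g'$ with this $u'$ commutes with $g$, and \eqref{pairing} equals $B_\lambda(u,u')$. This proves the claim.

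So no non-zero element of $X$ annihilates the subspace $A_g$ of $A$. Hence $A_g = A$. By Lemma \ref{ext}, $G = G_\phi$ satisfies Hypothesis Z and $\Z(G) = A$. Since $G/A \cong H$, the class of $G$ is $3$, and $\gamma_3(G) = A$ by Lemma \ref{basic}(iii). Thus $\gamma_2(G)$ is the full preimage of $\gamma_2(H)$, and the orders are as stated.

Finally, let $h \in G-\gamma_2(G)$. As $H$ is a Camina group, each element of $h\gamma_2(G)$ lies in $h^kA$ for some $k \in G$. By Hypothesis Z, $h^kA \subseteq h^G$. Hence $G$ is a Camina group.
\end{proof}

To violate \eqref{mac} we need $|X| > q$. From now on let $p = 3$. Let $E = \F_9 = \F_3(i)$, where $i^2=-1$. Since $(1+i)^4=-1$, the element $1+i$ is not a square in $E$. So we may take
\[ F = \F_{81} = E(\theta), \qquad \theta^2 = 1+i. \]
We write $\alpha \mapsto \bar\alpha$ for the automorphism of $F$ that fixes $E$ elementwise and sends $\theta$ to $-\theta$. Hermitian forms are taken with respect to this automorphism.

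\begin{lemma}\label{herm}
There are an $\F_3$-subspace $X$ of $F^2$ of dimension $5$ and an $\F_3$-linear map $\lambda \mapsto h_\lambda$ from $X$ to the space of Hermitian forms on $F^2$ such that $h_\lambda(\lambda,\lambda) \ne 0$ for all non-zero $\lambda \in X$.
\end{lemma}
\begin{proof}
Let $X$ consist of the vectors $\lambda = (\lambda_1,\lambda_2)$ with
\[ \lambda_1 = (a+ri)+(b+w+wi)\theta, \qquad \lambda_2 = (a+si)+(b-w+bi)\theta, \]
where $a,b,r,s,w \in \F_3$. These five parameters are determined by $\lambda$, so $\dim X = 5$. Put $t = r+s$, and define linear maps $M_j : X \to E$ by
\begin{align*}
M_1 &= (a+w-t)+(w-a-s)i, & M_2 &= -(a+t)+(s-r-a-w)i,\\
M_3 &= (b-w+t)+(w-t)i, & M_4 &= s.
\end{align*}
With $\mu = \half(M_3+M_4\theta^{-1})$, we set
\[ h_\lambda(u,v) = M_1u_1\bar v_1 + M_2u_2\bar v_2 + \mu u_1\bar v_2 + \bar\mu u_2\bar v_1 \qquad (u,v \in F^2). \]
This is a Hermitian form, and it depends $\F_3$-linearly on $\lambda$. Write
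\[ h_\lambda(\lambda,\lambda) = R+Ii \qquad (R,I \in \F_3). \]
We show in three steps that $R$ and $I$ do not both vanish when $\lambda \ne 0$. All calculations are modulo $3$.

\vspace{.1in}
\noindent{\bf Step 1.} {\it $R = a^2b+t(a^2+b^2+t^2)+w(w^2-t^2)$.}

Define $N_1,\ldots,N_4 \in E$ by $\lambda_1\bar\lambda_1 = N_1$, $\lambda_2\bar\lambda_2 = N_2$ and $\lambda_1\bar\lambda_2 = N_3+N_4\theta$. Then
\begin{equation}\label{value}
h_\lambda(\lambda,\lambda) = M_1N_1+M_2N_2+M_3N_3+M_4N_4.
\end{equation}
For $\alpha,\beta,\alpha',\beta' \in E$ we have
\[ (\alpha+\beta\theta)(\alpha'-\beta'\theta) = \alpha\alpha'-(1+i)\beta\beta' + (\beta\alpha'-\alpha\beta')\theta. \]
From this we find that $N_j = R_j+I_ji$, where
\begin{align*}
R_1 &= a^2-r^2-b^2-w^2, & I_1 &= -ar-b^2-bw+w^2,\\
R_2 &= a^2-s^2-b^2-w^2, & I_2 &= -as+b^2+bw-w^2,\\
R_3 &= a^2-rs, & I_3 &= at+b^2-bw-w^2,\\
R_4 &= br-aw-sw, & I_4 &= a(w-b)+b(s-r)+wt.
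\end{align*}
By \eqref{value}, $R$ is the sum of the following five expressions, in which we use $t^2 = r^2-rs+s^2$:
\begin{align*}
a(R_1-R_2+I_1+I_2) &= at(s-r-a),\\
w(R_1-R_3-I_1+I_2-I_3) &= w(w^2-r^2+rs+as),\\
t(R_3+I_3-R_1-R_2) &= t(t^2-a^2+at+w^2-bw),\\
sI_1+(r-s)I_2 &= t(as+b^2+bw-w^2),\\
bR_3+sR_4 &= a^2b-asw-s^2w.
\end{align*}
On the right, the terms of degree $1$ in $a$ add up to $at(s-r+t+s) = 3ast = 0$. The other terms add up to the stated formula.

\vspace{.1in}
\noindent{\bf Step 2.} {\it If $R=0$, then $t=0$ and $w=-a^2b$.}

Both $R$ and $I$ change sign when $\lambda$ does. So if $t \ne 0$, we may assume that $t=1$. Then $w(w^2-t^2) = 0$. Thus $R = b^2+1$ if $a=0$, and $R = b^2+b-1$ if $a \ne 0$. Neither polynomial has a root in $\F_3$. Hence $R=0$ forces $t=0$, and then $R = a^2b+w$.

\vspace{.1in}
\noindent{\bf Step 3.} {\it If $\lambda \ne 0$, $t=0$ and $w=-a^2b$, then $I \ne 0$.}

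Now $s=-r$, so that $R_2=R_1$ and $I_2=-I_1$. From \eqref{value} we get
\[ I = (w-a)I_1+(a-r)R_1+(b-w)I_3+wR_3-rI_4. \]
Suppose that $a=0$. Then $w=0$, $(r,b) \ne (0,0)$, and
\[ I = r^3+rb^2+b^3-br^2. \]
Up to sign, $(r,b)$ is one of $(1,0)$, $(0,1)$, $(1,1)$, $(1,-1)$. The corresponding values of $I$ are $1$, $1$, $-1$, $-1$.

Suppose that $a \ne 0$. We may assume that $a=1$, and then $w=-b$. We have
\[ I_1 = b^2-r, \quad R_1 = 1-r^2+b^2, \quad I_3 = b^2, \quad R_3 = 1+r^2, \quad I_4 = b+br. \]
Using $b^3=b$ and $r^3=r$, we obtain
\[ I = 1+r-r^2+br(r-b). \]
For $r=0,1,-1$ this is $1$, $1+b-b^2$, $b^2+b-1$ respectively. None of these vanishes for $b \in \F_3$, and the lemma is proved.
\end{proof}

\section{Proof of Theorems A and C}

\begin{proof}[Proof of Theorem A]
By Lemma \ref{pgroup}, $G$ is a $p$-group. If the exponent of $G/\Z(G)$ is larger than $p$, then \eqref{main} holds with strict inequality by Lemma \ref{exponent}. If the class of $G$ is at least $4$, the same is true by Theorem B(iii). In the remaining case \eqref{main} holds by Proposition \ref{class3}. This proves the inequality and the necessary conditions for equality.

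Let $q$ be any power of an odd prime $p$. Equality holds for the Heisenberg group over $\F_q$, which has class $2$, and for the group of Proposition \ref{sharp}, which has class $3$.
\end{proof}

\begin{proof}[Proof of Theorem C]
Let $F = \F_{81}$, and let $X$ and $h_\lambda$ be as in Lemma \ref{herm}. Define
\[ B_\lambda(u,v) = \Tr\bigl(\theta\, h_\lambda(u,v)\bigr) \qquad (u,v \in F^2). \]
This is $\F_3$-linear in each of $\lambda$, $u$ and $v$. It is alternating in $u$ and $v$, because $h_\lambda(u,u) \in E$ and the trace vanishes on $\theta E$. For $\alpha,\beta \in F$ we have
\[ B_\lambda(\alpha\lambda,\beta\lambda) = \Tr\bigl(\theta\, h_\lambda(\lambda,\lambda)\,\alpha\bar\beta\bigr). \]
If $\lambda \ne 0$, then $\theta\, h_\lambda(\lambda,\lambda) \ne 0$, and so $B_\lambda$ is non-degenerate on $F\lambda$. Proposition \ref{criterion}, with $q = 3^4$ and $|X| = 3^5$, now gives the required group of order $3^{17}$.

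For the last assertion, let $K$ be any Camina $p$-group of class $3$ violating \eqref{mac}. Macdonald proved that $p$ is odd \cite[Theorem 3.1]{iM86}, and that $|K:\gamma_2(K)| = p^{2n}$ and $|\gamma_2(K):\gamma_3(K)| = p^n$ with $n$ even \cite[Theorem 5.2]{iM81}. If $n=2$, then \eqref{ds} gives $|\gamma_3(K)| \le p^2$, contrary to the choice of $K$. Hence $n \ge 4$, and $|K| \ge p^{4n+1} \ge 3^{17}$.
\end{proof}

\section{General Camina pairs and the Schur multiplier}

Theorem A also gives information on groups which do not satisfy Hypothesis Z. The link is the following standard fact.

\begin{lemma}\label{ramified}
Let $1 < A < G$ with $A \le \Z(G)$. Suppose that each non-principal $\lambda \in \Irr(A)$ lies under exactly one irreducible character of $G$. Then $A = \Z(G)$ and $G$ satisfies Hypothesis Z.
\end{lemma}
\begin{proof}
Let $x \in G-A$, $z \in A$ and $\chi \in \Irr(G)$. If $\chi$ lies over a non-principal $\lambda$, then the induced character $\lambda^G$ is a multiple of $\chi$, and so $\chi(x) = 0 = \chi(xz)$. Otherwise $A \le \ker\chi$, and again $\chi(x) = \chi(xz)$. Hence $x$ and $xz$ are conjugate. Since $A \ne 1$, it also follows that $x$ is not central.
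\end{proof}

In the next theorem $G$ need not be nilpotent, or even solvable.

\begin{thm}
Let $(G,N)$ be a Camina pair such that $N$ is a $p$-group and $p$ divides $|G:N|$. If $P$ is a Sylow $p$-subgroup of $G$, then
\[ |N:[N,P]|^2 \le |P:N|. \]
\end{thm}
\begin{proof}
Let $\lambda$ be a non-principal irreducible character of the abelian group $N/[N,P]$, viewed as a character of $N$. Its stabilizer $T$ in $G$ contains $P$. We first show that $T=P$.

Let $x \in G$ have prime order different from $p$. All elements of $xN$ are conjugate, and so have the same order. This forces $\C_N(x) = 1$. Hence $n \mapsto [n,x]$ is a bijection of $N$, and $x$ fixes no non-principal linear character of $N$. Thus $T$ is a $p$-group, and $T=P$.

Let $\chi \in \Irr(G)$ lie over $\lambda$. A representation affording $\chi$ sends the sum of the elements of $N$ to zero, so the values of $\chi$ on any coset of $N$ add up to zero. Since $\chi$ is constant on each non-trivial coset, it vanishes on $G-N$. On $N$ it is a multiple of the sum of the $G$-conjugates of $\lambda$. So any two such characters are proportional, and therefore equal. By the Clifford correspondence \cite[Theorem 6.11]{mI76}, exactly one irreducible character of $T = P$ lies over $\lambda$.

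Now $N/[N,P]$ is a non-trivial proper central subgroup of $P/[N,P]$. The result follows from Lemma \ref{ramified} and Theorem A.
\end{proof}

A class $\alpha$ in the Schur multiplier $H^2(Q,\mathbb{C}^\times)$ of a group $Q$ is called \emph{non-degenerate} if the twisted group algebra $\mathbb{C}^\alpha Q$ is simple.

\begin{thm}
Let $Q$ be a finite group, and let $X$ be a subgroup of $H^2(Q,\mathbb{C}^\times)$ all of whose non-trivial elements are non-degenerate. Then $|X|^2 \le |Q|$.
\end{thm}
\begin{proof}
We may assume that $X \ne 1$, so that $Q \ne 1$. Let $\Gamma$ be a Schur representation group of $Q$, with central subgroup $M$ such that $\Gamma/M \cong Q$. Transgression identifies $\Irr(M)$ with $H^2(Q,\mathbb{C}^\times)$, and the irreducible characters of $\Gamma$ over $\lambda \in \Irr(M)$ correspond to the simple modules of the associated twisted group algebra \cite[Chapter 11]{mI76}.

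Let $K$ be the intersection of the kernels of the characters of $M$ belonging to $X$. Then $\Irr(M/K) = X$. So $\Gamma/K$ and its central subgroup $M/K$ satisfy the assumptions of Lemma \ref{ramified}. Theorem A gives $|X|^2 = |M/K|^2 \le |Q|$.
\end{proof}

\end{document}
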